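\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that $\ell_p^2$ does not embed isometrically into $S_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray proved that complex $\ell_p^2$ is not isometric to a subspace of the space $S_\infty$ of compact operators when $p=1$ or $2<p<\infty$. We give a short proof which works for every finite $p\neq2$. If $T$ and $S$ form the unit vector basis of $\ell_1^2$, then a one-line identity puts the whole unit circle in the spectrum of $T^*S$. If they form the unit vector basis of $\ell_p^2$ and $T$ is compact, then $2/p$ is the degree of a polynomial. The same two observations prove Ray's conjecture on the spaces with unit ball $\{|z_1|^p+|z_2|^q<1\}$.
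\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns complex-linear isometries from $\ell_p^m$ into $S_\infty$, the space of compact operators on $\ell_2$ with the operator norm. The commutative problem, that of embedding $\ell_p^m$ into $\ell_q^n$, is treated in \cite{LS}. For the problem between Schatten classes, see the survey \cite{CPS} and the recent paper \cite{XZL}.

Gupta and Reza \cite{GR} showed that $\ell_1^2$ embeds isometrically in no matrix algebra, and they recorded Pisier's suggestion that the same might hold for $S_\infty$. Misra asked the corresponding question for $\ell_p^m$. Ray \cite[Theorems 1.1 and 1.2]{Ray} settled the cases $p=1$ and $2<p<\infty$. His proofs put one operator in diagonal form, find a special vector by means of theorems on norm parallelism or Birkhoff--James orthogonality, split this vector off, and repeat. For $p=1$ this descent is still the proof presented in \cite{CPS}. Chattopadhyay, Hong, Pal, Pradhan and Ray \cite[Section 3]{CHPPR} shortened the case $p>2$ by splitting off a whole eigenspace at once. They also treated $1<p<2$ for matrices, by a separate argument based on the Kato--Rellich theorem.

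Our first theorem contains \cite[Theorem 1.1]{Ray}. It is slightly stronger, since it forbids even one of the two operators to be compact.

\begin{thm}\label{one}
Let $m\geq2$, let $\Phi:\ell_1^m\to B(\ell_2)$ be a linear isometry, and put $T=\Phi(e_1)$, $S=\Phi(e_2)$. Then the spectrum of $T^*S$ contains the unit circle, and neither $T$ nor $S$ is compact. In particular, $\ell_1^m$ does not embed isometrically into $S_\infty$.
\end{thm}

In the second theorem it costs nothing to allow two exponents. For $1\leq p,q<\infty$, let $X_{p,q}$ be $\mathbb C^2$ with the norm whose open unit ball is
\[
B_{p,q}=\{(z_1,z_2):|z_1|^p+|z_2|^q<1\}.
\]
Thus $X_{p,p}=\ell_p^2$.

\begin{thm}\label{two}
Let $(z_1,z_2)\mapsto z_1T+z_2S$ be an isometry from $X_{p,q}$ into $B(\ell_2)$. If $T$ is compact, then $q\in\{1,2\}$. If $S$ is compact, then $p\in\{1,2\}$. In particular, for an isometry from $\ell_p^2$ with $1<p<\infty$ and $p\neq2$, neither $T$ nor $S$ is compact.
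\end{thm}

The case $2<p=q<\infty$ is \cite[Theorem 1.2]{Ray}. Together, the two theorems show that for $m\geq2$ and finite $p\neq2$, neither $\ell_p^m$ nor the Schatten class $S_p^m$ embeds isometrically into $S_\infty$, because both contain $\ell_p^2$. They also give the following statement, which is conjectured in \cite{Ray} after the proof of Theorem 1.2 there. We are not aware of an earlier proof.

\begin{thm}\label{three}
The space $X_{p,q}$ embeds isometrically into $S_\infty$ if and only if $(p,q)$ is $(2,2)$, $(2,1)$ or $(1,2)$.
\end{thm}

The remaining results of \cite{Ray}, on targets $S_p$ with $p<\infty$ and on Property P, are not considered here.

Several ingredients of our proofs are known. Lemma \ref{spec} is a form of the criterion of Barraa and Boumazgour \cite{BB} for equality in the triangle inequality; see also \cite{ZM}. Its use is close in spirit to \cite{GR}, where $T$ and $S$ are first dilated to unitary matrices and the contradiction comes from a finite spectrum. That dilation destroys compactness in infinite dimensions, and our point is that it can be omitted.

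For Theorem \ref{two} we take the self-adjoint $2\times2$ trick from \cite{Ray} and the projection onto the extreme eigenspace from \cite{CHPPR}. Conjugating by the square root of a resolvent is the familiar Birman--Schwinger device. For $p>2$ alone, the argument of \cite{CHPPR} is about as long as ours. The saving here is that a single computation replaces both that argument and the perturbation theory used for $p<2$, and that it works in infinite dimensions. For matrices there is also an algebraic obstruction, the rigid convexity of Helton and Vinnikov \cite{HV}. Passer \cite[Example 3.9]{Pa} applies it to real $\ell_p$ balls, and his paper also uses block estimates at a boundary point.

Section \ref{prel} fixes notation, Section \ref{lemmas} contains two lemmas, and Section \ref{proofs} deduces the theorems.

\section{Preliminaries}\label{prel}

All operators are bounded and act on complex Hilbert spaces. We write $\sigma(X)$ for the spectrum of $X$. Besides the functional calculus of a self-adjoint operator, we use one textbook fact: \emph{the spectrum of a compact operator has no nonzero accumulation point.} For positive functions, $f\asymp g$ means that $f/g$ stays between two positive constants in the indicated limit.

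For an operator $X$ on $H$, define a self-adjoint operator on $H\oplus H$ by
\[
\widehat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix}.
\]
The map $X\mapsto\widehat X$ is real-linear and preserves norms and compactness. The quadratic form of $\widehat X$ at $(x,y)$ is $2\operatorname{Re}\langle Xy,x\rangle$, and its supremum over unit vectors is $\|X\|$. Hence
\begin{equation}\label{hat}
\widehat X\leq I\iff\|X\|\leq1.
\end{equation}

\section{Two elementary lemmas}\label{lemmas}

The first lemma is all that Theorem \ref{one} needs.

\begin{lem}\label{spec}
If $\|T\|=\|S\|=1$ and $\|T+S\|=2$, then $1\in\sigma(T^*S)$.
\end{lem}

\begin{proof}
Let $x$ be a unit vector. Since $\langle Sx,Tx\rangle=\langle T^*Sx,x\rangle$, the cross terms cancel in
\[
\|Tx+Sx\|^2+\|x-T^*Sx\|^2=\|Tx\|^2+\|Sx\|^2+\|x\|^2+\|T^*Sx\|^2\leq4.
\]
The first term on the left can be made arbitrarily close to $4$, so $I-T^*S$ is not bounded below.
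\end{proof}

The second lemma is all that Theorem \ref{two} needs.

\begin{lem}\label{growth}
Let $A$ be a compact self-adjoint contraction and let $B\neq0$ be any operator on the same space. Put $R_s=(I-sA)^{-1/2}$ for $0<s<1$. Then there is $d\in\{0,1,2\}$ such that
\[
\|R_sBR_s\|\asymp(1-s)^{-d/2}\qquad(s\to1).
\]
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto $\ker(I-A)$, let $Q=I-P$, and put $u=(1-s)^{-1/2}$. On the range of $P$ we have $R_s=uI$. By compactness, $\sigma(A)\setminus\{1\}\subseteq[-1,1-\delta]$ for some $\delta\in(0,1]$, so on the range of $Q$ we have $\delta I\leq I-sA\leq2I$. Thus $R_s$ is the product of $uP+Q$ and the commuting factor $G_s=P+R_sQ$, where $\|G_s\|^2\leq1/\delta$ and $\|G_s^{-1}\|^2\leq2$. Consequently
\[
\|R_sBR_s\|\asymp\|(uP+Q)B(uP+Q)\|.
\]
The operator on the right is a nonzero polynomial in $u$ of some degree $d\leq2$. Its norm is therefore $\asymp u^d$ as $u\to\infty$.
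\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{one}]
If $|z|=1$, then $\|T\|=\|\bar zS\|=1$ and $\|T+\bar zS\|=2$, so $z\in\sigma(T^*S)$ by Lemma \ref{spec}. An operator whose spectrum contains a circle is not compact. Hence $T^*S$ is not compact, and neither is $T$ or $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By symmetry we may suppose that $T$ is compact. Note that $\|T\|=\|S\|=1$. Put $A=\widehat T$, $B=\widehat S$ and $R_s=(I-sA)^{-1/2}$. Let $0<s<1$ and $t\geq0$. The operator $R_sBR_s$ is self-adjoint, so by \eqref{hat}, with both signs required in each condition,
\begin{align*}
t\|R_sBR_s\|\leq1
&\iff \pm tR_sBR_s\leq I
\iff sA\pm tB\leq I\\
&\iff \|sT\pm tS\|\leq1
\iff s^p+t^q\leq1.
\end{align*}
This says that
\[
\|R_sBR_s\|=(1-s^p)^{-1/q}\asymp(1-s)^{-1/q}\qquad(s\to1).
\]
Lemma \ref{growth} gives $2/q\in\{0,1,2\}$, that is, $q=1$ or $q=2$.
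\end{proof}

\begin{rem}
The proof of Theorem \ref{two} uses only real coefficients, so it applies equally to real-linear isometries from real $\ell_p^2$. The three degrees $d=2,1,0$ correspond to the three exponents $p=1,2,\infty$, and real $\ell_p^2$ does embed in the $2\times2$ matrices for each of these. This is why $p=1$ needs its own argument, in which complex scalars are essential. Over the reals, Lemma \ref{spec} produces only the two spectral points $\pm1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{three}]
If $X_{p,q}$ embeds, then $p,q\in\{1,2\}$ by Theorem \ref{two}, and $(p,q)\neq(1,1)$ by Theorem \ref{one}.

Conversely, $X_{2,2}$ embeds as the first row of the $2\times2$ matrices. For $X_{2,1}$ we use the example from \cite{Ray},
\[
Z=\begin{pmatrix}z_1&z_2\\0&z_1\end{pmatrix}.
\]
The matrix $I-Z^*Z$ has upper left entry $1-|z_1|^2$ and determinant $(1-|z_1|^2)^2-|z_2|^2$. It is therefore positive definite exactly when $|z_1|^2+|z_2|<1$. So $\|Z\|<1$ if and only if $(z_1,z_2)\in B_{2,1}$, and the linear map $(z_1,z_2)\mapsto Z$ is an isometry. Exchanging the coordinates gives an embedding of $X_{1,2}$.
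\end{proof}

\end{document}
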